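\documentclass[peerreview]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Min-Sup Redundancy of Guessing\\ Under Source Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A guesser who knows only that a source lies in a given family pays a penalty in the $\rho$th moment of the number of guesses. Sundaresan determined the min-sup value of this redundancy to within $\pm\log(1+\ln|\mathbb{X}|)$, where $\mathbb{X}$ is the source alphabet. For an arbitrary family with side information, this error is first replaced by a one-sided error of less than one nat. The error is then removed asymptotically for memoryless sources. For strings of length $n$ on $m$ letters, the min-sup redundancy is
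\[
\frac{m-2}{2}\log\frac{n}{2\pi(1+\rho)^{1/\rho}}+\log A_m+o(1),
\]
where $A_m$ is the largest area, in the Fisher metric, of a level set of the entropy. One strategy attains this value for all $\rho>0$. Subfamilies are also treated. On three letters, guessing in the order of empirical entropy misses the min-sup value by an unbounded amount.
\end{abstract}

\section{Introduction}

Consider a guesser who tests the possible values of a random variable $X\in\mathbb{X}$ one at a time, and needs $G(x)$ attempts when $X=x$. If the probability mass function (PMF) $P$ of $X$ is known, every moment $\E[G(X)^\rho]$, $\rho>0$, is minimized by trying likelier values first \cite{Massey}. Arikan \cite{Arikan} showed that $\rho^{-1}$ times the logarithm of this minimum is within $\log(1+\ln|\mathbb{X}|)$ of the R\'enyi entropy of order $\alpha=1/(1+\rho)$.

An attacker searching for a key may know how the key generator works without knowing its bias. She must then use one list for a whole family $\mathbb{T}$ of PMFs. Sundaresan \cite{Sun} called the resulting increase in $\rho^{-1}\log\E[G(X)^\rho]$ the \emph{redundancy}, and studied its min-sup value $R^*$. His main theorem \cite[Theorem 11]{Sun} states that
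\begin{equation}\label{old}
|R^*-C|\le\log(1+\ln|\mathbb{X}|),
\end{equation}
where $C$ is the radius of $\mathbb{T}$ under a divergence $L_\alpha$.

The error in (\ref{old}) matters in the most basic example, the family of discrete memoryless sources (DMSs) that emit $n$ letters from an alphabet of size $m$. Yagli, Altu\u{g} and Verd\'u \cite[Theorem 2]{YAV}, extending work of Xie and Barron \cite{XB}, proved that its radius is
\begin{equation}\label{yav}
C_n=\frac{m-1}{2}\log\frac{n}{2\pi(1+\rho)^{1/\rho}}
+\log\frac{\Gamma(1/2)^m}{\Gamma(m/2)}+o(1).
\end{equation}
Even with (\ref{yav}), the bound (\ref{old}) only places the redundancy $R_n^*$ between $\frac{m-3}{2}\log n$ and $\frac{m+1}{2}\log n$, up to constants. It does not identify the leading term. The cases $m=2$ and $m=3$ were raised as open questions in \cite{Sun}.

We improve (\ref{old}) in two steps. Theorem \ref{general} gives, for every family, a concave program whose value $\Lambda$ satisfies
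\[
\Lambda\le R^*<\Lambda+\rho^{-1}\log(1+\rho).
\]
Its proof is short. Our main result, Theorem \ref{main}, determines $R_n^*$ for DMSs up to a vanishing term. The volume of the simplex, which appears in (\ref{yav}), is replaced by the area of the largest level set of the entropy. The optimal list essentially sorts strings by the product of their maximum likelihood and the square root of their empirical varentropy.

The closest earlier work concerns compression without the prefix condition. Kosut and Sankar \cite{KS} found that universality costs $\frac{m-2}{2}\log n+O(1)$ in a fixed \emph{quantile} of $\log G$. They explained the coefficient by the dimension of a level set of the entropy, and that idea guides the present paper. Beirami and Fekri \cite{BF} obtained the corresponding $\log n$ term for expected code length, and Iri and Kosut \cite{IK} extended the quantile result to exponential families. These works do not determine the constant term. Nor do they control the moments of $G$, which are governed by exponentially unlikely strings. For moments, Arikan and Merhav \cite{AM} and Merhav and Cohen \cite{MC} gave universal strategies with the optimal exponent. Razeghi \cite{Raz} recently solved a different min-sup problem, for the worst product of rank and probability. To our knowledge, neither the coefficient of $\log n$ nor the constant in $R_n^*$ has been established for $m\ge3$.

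Section \ref{sec:problem} fixes notation, and Section \ref{sec:general} treats arbitrary families. Section \ref{sec:dms} states the result for DMSs. Section \ref{sec:matched} estimates the moment achieved by an informed guesser, and Section \ref{sec:count} counts the strings that come early in our list. These estimates are combined in Section \ref{sec:proof}. Section \ref{sec:examples} discusses binary and ternary sources, and Section \ref{sec:end} lists some remaining questions.

\section{Problem statement}\label{sec:problem}

All logarithms are natural, and $\rho>0$. Let $\mathbb{X}$ and $\mathbb{Y}$ be finite sets, and put $N=|\mathbb{X}|$. A \emph{guessing list} with side information is a map $G:\mathbb{X}\times\mathbb{Y}\to\{1,\dots,N\}$ such that each $G(\cdot,y)$ is a bijection. For a nonnegative function $F$ on $\mathbb{X}\times\mathbb{Y}$, let
\[
g(F)=\min_G\sum_{x,y}F(x,y)G(x,y)^\rho .
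\]
The function $g$ is continuous and concave, and is evaluated by sorting each $F(\cdot,y)$. For a nonempty family $\mathbb{T}$ of PMFs on $\mathbb{X}\times\mathbb{Y}$, define, as in \cite{Sun},
\[
R(P,G)=\frac1\rho\log\frac{\E_P[G(X,Y)^\rho]}{g(P)},\qquad
R^*=\min_G\sup_{P\in\mathbb{T}}R(P,G).
\]

\begin{definition}
Let $\mathcal{F}$ be the closed convex hull of $\{P/g(P):P\in\mathbb{T}\}$. Set
\[
\Lambda=\frac1\rho\log\max_{F\in\mathcal{F}}g(F).
\]
\end{definition}

The set $\mathcal{F}$ is compact because $g(P)\ge1$. It contains the mean of $P/g(P)$ under any prior $\mu$ on $\mathbb{T}$, and so
\begin{equation}\label{bayes}
e^{\rho\Lambda}\ge\min_G\int e^{\rho R(P,G)}\,\mu(dP).
\end{equation}
The radius $C$ is obtained from the same definition when $g(F)$ is replaced throughout by Arikan's approximation $\sum_y(\sum_xF(x,y)^\alpha)^{1/\alpha}$; see \cite[Section VI-B]{Sun}.

\section{Redundancy of an arbitrary family}\label{sec:general}

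We first find the best randomized list and then round it. Rounding of this kind is familiar in scheduling, where $\rho=1$ and the loss is a factor of two; see Mastrolilli, Mutsanas and Svensson \cite{MMS}.

\begin{thm}[Guessing under uncertainty]\label{general}
For every family $\mathbb{T}$,
\[
\Lambda\le R^*\le\Lambda+\kappa_N,\qquad\text{where}\quad
\kappa_N=\frac1\rho\log\frac{N^{1+\rho}}{\sum_{i=1}^Ni^\rho}<\frac{\log(1+\rho)}{\rho}<1 .
\]
For each $N$ and $\rho$, each of the two bounds on $R^*$ is attained by some family. \hfill$\Box$
\end{thm}

\begin{IEEEproof}
The ratio
\[
\frac{i^{1+\rho}-(i-1)^{1+\rho}}{i^\rho}=(1+\rho)\int_0^1(1-v/i)^\rho\,dv
\]
increases with $i$ and is less than $1+\rho$. Its average over $i\le k$, with weights $i^\rho$, is $e^{\rho\kappa_k}$. Hence $\kappa_k$ increases with $k$ and is less than $\rho^{-1}\log(1+\rho)$.

Let $\mathcal{W}$ be the convex hull of the functions $G^\rho$. The minimax theorem for a bilinear form on compact convex sets gives
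\[
e^{\rho\Lambda}=\min_{W\in\mathcal{W}}\sup_{P\in\mathbb{T}}\frac{\E_P[W(X,Y)]}{g(P)} .
\]
In particular $\Lambda\le R^*$. Take a minimizing $W$, and let $G(\cdot,y)$ proceed in increasing order of $W(\cdot,y)$. The sum of $W(\cdot,y)$ over any $k$ elements is at least $\sum_{i\le k}i^\rho$, since this holds for the $\rho$th power of every list. If $G(x,y)=k$, it follows that
\[
W(x,y)\ge\frac1k\sum_{i\le k}i^\rho=e^{-\rho\kappa_k}k^\rho\ge e^{-\rho\kappa_N}G(x,y)^\rho .
\]
Taking expectations proves the upper bound.

A family with one member has $R^*=\Lambda=0$. For the family of point masses on $\mathbb{X}$, without side information, $R^*=\log N$. Concavity and symmetry show that $g$ is then maximized by the uniform PMF, so $\Lambda=\log N-\kappa_N$.
\end{IEEEproof}

\emph{Remarks}: 1) The power mean of $1,\dots,N$ is at least their harmonic mean, so $\kappa_N\le\log(1+\ln N)$. Our interval is thus at most half as long as that in (\ref{old}), for every $N$.

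2) Suppose $\mathbb{T}$ is the orbit of $P$ under a group of permutations of $\mathbb{X}$, and let $\bar P$ be its average. Concavity and symmetry give $\Lambda=\rho^{-1}\log(g(\bar P)/g(P))$. This determines, to within one nat, the redundancy of the arbitrarily varying sources with known state type in \cite[Section VII-C]{Sun}.

\section{Families of discrete memoryless sources}\label{sec:dms}

From now on there is no side information, and $\mathbb{X}=\{1,\dots,m\}^n$. We assume $m\ge3$ unless stated otherwise. Let $\Delta$ be the simplex of PMFs on $m$ letters. For $q\in\Delta$, write $q^n$ for the product PMF, $H(q)$ for the entropy, and
\[
V(q)=\sum_iq_i\bigl(\log q_i+H(q)\bigr)^2
\]
for the varentropy. The type of a string $x$ is $\hat q_x$, or simply $\hat q$. Thus $Q^n(x)=e^{-nH(\hat q)-nD(\hat q\|Q)}$.

Let $\Delta^\circ$ consist of the PMFs of full support other than the uniform one; $V$ is positive there. We write $C_c(O)$ for the continuous functions with compact support in $O$, extended by zero. A \emph{cutoff} is such a function with values in $[0,1]$.

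\subsection{Level sets of the entropy}

The Fisher metric on $\Delta^\circ$ is the metric induced by the embedding $q\mapsto(2\sqrt{q_1},\dots,2\sqrt{q_m})$. Its volume element is
\[
J(dq)=(q_1\cdots q_m)^{-1/2}\,dq_1\cdots dq_{m-1}.
\]
Let $a_h$ be the $(m-2)$-dimensional area measure on $\{q\in\Delta^\circ:H(q)=h\}$ in this metric. The gradient of $H$ has length $\sqrt V$, so the coarea formula reads
\begin{equation}\label{coarea}
\int f\sqrt V\,dJ=\int\!\!\int f\,da_h\,dh .
\end{equation}

We shall need $a_h$ in coordinates. Let $\Omega=\{q\in\Delta^\circ:q_1<q_m\}$, whose images under permutations of the letters cover $\Delta^\circ$. Use $q_1$ and $z=(q_2,\dots,q_{m-1})$ as coordinates. On $\Omega$,
\[
b(q)=\partial H/\partial q_1=\log(q_m/q_1)
\]
is positive, and decreases in $q_1$. Hence $(q_1,z)\mapsto(H,z)$ is a diffeomorphism of $\Omega$ onto an open set. Write its inverse as $q_1=\gamma(z,h)$. On $\Omega$ we then have
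\begin{equation}\label{local}
da_h=\sqrt{\frac{V(q)}{q_1\cdots q_m}}\;\frac{dz}{b(q)} .
\end{equation}
By (\ref{local}) and a partition of unity, $h\mapsto\int f\,da_h$ is continuous for every $f\in C_c(\Delta^\circ)$.

\begin{definition}
For a Borel set $B\subset\Delta$, let $A(B)=\sup_ha_h(B\cap\Delta^\circ)$. Let $A_m=A(\Delta)$.
\end{definition}

The constant $A_m$ is positive and finite. Indeed, with $q_{\max}=\max_iq_i$,
\begin{equation}\label{varbound}
V(q)\le\sum_iq_i\log^2(q_{\max}/q_i).
\end{equation}
Where $q_m$ is the largest coordinate, this gives $1\le\sum_{i<m}\sqrt{q_i/V}\log(q_m/q_i)$. By (\ref{local}), with $i$ in place of $1$, the $i$th term has $a_h$-integral at most $\sqrt m\,(\int_0^1v^{-1/2}dv)^{m-2}$ over that region. Thus $A_m\le m^{5/2}2^{m-2}$.

\subsection{The min-sup redundancy}

For $P\in\Delta$, let $P'$ be the tilted PMF proportional to $P^{\alpha}$. The map $P\mapsto P'$ is a homeomorphism of $\Delta$. Put
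\[
\beta_n=\Bigl(\frac n{2\pi}\Bigr)^{(m-2)/2},\qquad
r_n=\frac{m-2}{2}\log\frac{n}{2\pi(1+\rho)^{1/\rho}} .
\]

\begin{thm}[Families of DMSs]\label{main}
Let $\Theta\subset\Delta$ be nonempty, and let $\Theta'=\{P':P\in\Theta\}$. Let $R_n^*$ and $\Lambda_n$ refer to the family $\{P^n:P\in\Theta\}$. Then, with $\log0=-\infty$,
\[
\log A(\operatorname{int}\Theta')\le\liminf_n(\Lambda_n-r_n)
\le\limsup_n(R_n^*-r_n)\le\log A(\operatorname{cl}\Theta').
\]
In particular, for the family of all DMSs,
\begin{equation}\label{mainformula}
R_n^*=\frac{m-2}{2}\log\frac{n}{2\pi(1+\rho)^{1/\rho}}+\log A_m+o(1).
\end{equation}
Moreover, one sequence of lists, not depending on $\rho$, attains (\ref{mainformula}) for every $\rho>0$. \hfill$\Box$
\end{thm}

Sections \ref{sec:matched}--\ref{sec:proof} contain the proof.

\emph{Remarks}: 1) The supremum in (\ref{mainformula}) is over the closed simplex. Sources may approach its boundary, or the uniform PMF, at any rate as $n$ grows.

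2) By (\ref{yav}) and (\ref{mainformula}), $C_n-R_n^*=\frac12\log\ln|\mathbb{X}|+O(1)$. No bounded error term is therefore possible in (\ref{old}), and the change from $C$ to another quantity in Theorem \ref{general} is necessary.

3) For the family of all DMSs, $R_n^*-\Lambda_n\to0$. Randomizing the list gives no asymptotic gain.

It is convenient to work with $Q=P'$. Define
\[
M_n(Q,G)=\sum_xQ^n(x)^{1+\rho}G(x)^\rho=\E_Q\bigl[(Q^n(X)G(X))^\rho\bigr],
\qquad M_n^*(Q)=\min_GM_n(Q,G).
\]
Since $P^n$ is proportional to $(Q^n)^{1+\rho}$,
\begin{equation}\label{ratio}
e^{\rho R(P^n,G)}=M_n(Q,G)/M_n^*(Q).
\end{equation}

\section{Matched guessing}\label{sec:matched}

This section estimates the denominator of (\ref{ratio}). Part 3) below is a local limit computation in the manner of Bahadur and Ranga Rao \cite{BR} and Strassen \cite{Strassen}. Parts 1) and 2) need no assumption on lattices, which is what allows a supremum over sources.

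We use Stone's local limit theorem \cite{Stone} in the following form. Let $S$ be a sum of $n$ i.i.d.\ variables of finite variance whose common law is not supported on an arithmetic progression. Let $\sigma^2$ be the variance of $S$, and let $\psi(v)=e^{-v^2/2}$. Then, for each fixed $\tau>0$,
\begin{equation}\label{stone}
\sup_u\Bigl|\sqrt{2\pi}\,\sigma\Pr\{u-\tau<S\le u\}-\tau\,\psi\Bigl(\frac{u-\E S}{\sigma}\Bigr)\Bigr|\to0 .
\end{equation}

\begin{proposition}\label{matched}
\begin{enumerate}
\item For all $n$ and all $Q\in\Delta$, $M_n^*(Q)\ge\frac12\bigl[4e\bigl(1+4\sqrt{nV(Q)}\bigr)\bigr]^{-\rho}$.
\item If $Q$ varies with $n$ and converges to a point of $\Delta^\circ$, then
\[
M_n^*(Q)\ge(1-o(1))\,(1+\rho)^{-1/2}(2\pi nV(Q))^{-\rho/2}.
\]
Here $\rho$ may also vary and converge to a point of $(0,\infty)$.
\item The functions $n^{\rho/2}M_n^*$ are uniformly bounded on each compact subset of $\Delta^\circ$. For Lebesgue almost every $Q$,
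\[
(2\pi nV(Q))^{\rho/2}M_n^*(Q)\to(1+\rho)^{-1/2}.
\]
\end{enumerate}
\hfill$\Box$
\end{proposition}

\begin{IEEEproof}
Let $G$ proceed in decreasing order of $Q^n$. For $X\sim Q^n$, put $S=-\log Q^n(X)$ and $\xi=Q^n(X)G(X)$. Then $0<\xi\le1$ and $M_n^*(Q)=\E[\xi^\rho]$. The mean of $S$ is $nH(Q)$ and its variance is $\sigma^2=nV(Q)$.

1) The event $\{u\le S\le u+1,\ \xi\le\varepsilon\}$ contains at most $\varepsilon e^{u+1}$ strings, each of probability at most $e^{-u}$. Cover the range $|S-nH(Q)|\le\lambda\sigma$ by unit intervals, and apply Chebyshev's inequality outside it. This gives
\begin{equation}\label{smallxi}
\Pr\{\xi\le\varepsilon\}\le\lambda^{-2}+e\varepsilon(1+2\lambda\sigma).
\end{equation}
For $\lambda=2$ and $\varepsilon=1/(4e(1+4\sigma))$, the right side is $1/2$, and 1) follows.

2) With $\varepsilon=1/n$ and $\lambda=n^{1/4}$, (\ref{smallxi}) shows that $(\log\xi)/\sigma\to0$ in probability. Since $\log G(X)=S+\log\xi$, the central limit theorem shows that $Z=(\log G(X)-nH(Q))/\sigma$ is asymptotically standard normal. Hence $\E[\psi(Z)^\rho]=(1+\rho)^{-1/2}+o(1)$. H\"older's inequality gives
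\[
\E[\psi(Z)^\rho]^{1+\rho}\le\E[\xi^\rho]\;\E\bigl[\psi(Z)^{1+\rho}/\xi\bigr]^\rho .
\]
Furthermore,
\[
\E\bigl[\psi(Z)^{1+\rho}/\xi\bigr]\le\sum_{k\ge1}\frac1k\,\psi\Bigl(\frac{\log k-nH(Q)}\sigma\Bigr)^{1+\rho}
\le1+\sigma\sqrt{\frac{2\pi}{1+\rho}} .
\]
The last step compares the sum with an integral; the summand is unimodal in $k$ and at most $1$. These estimates together prove 2).

3) Let $\tilde S$ be an independent copy of $S$. If $-\log Q^n(x)=u$, then $G(x)\le\E[e^{\tilde S}1\{\tilde S\le u\}]$. Thus, for any $\tau>0$,
\begin{equation}\label{xiupper}
Q^n(x)G(x)\le\sum_{j\ge0}e^{-j\tau}\Pr\{u-(j+1)\tau<\tilde S\le u-j\tau\}.
\end{equation}
Take $\tau=1$. By the Berry--Esseen theorem, these probabilities are $O(n^{-1/2})$, uniformly in $u$, in $j$, and in $Q$ in a compact subset of $\Delta^\circ$. This proves the first assertion.

For almost every $Q$, the ratio $\log(Q_1/Q_3)/\log(Q_2/Q_3)$ is irrational, and (\ref{stone}) applies. Since $\psi$ is Lipschitz, (\ref{xiupper}) gives
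\[
\sqrt{2\pi}\,\sigma\xi\le\frac{\tau}{1-e^{-\tau}}\,\psi\Bigl(\frac{S-nH(Q)}\sigma\Bigr)+o(1),
\]
uniformly over strings. Take $\rho$th moments, let $n\to\infty$, and then let $\tau\downarrow0$. The upper limit of $(2\pi\sigma^2)^{\rho/2}M_n^*(Q)$ is thus at most $(1+\rho)^{-1/2}$. Part 2) supplies the lower limit.
\end{IEEEproof}

\section{Counting strings}\label{sec:count}

Proposition \ref{matched} suggests that a guesser who is matched to $\hat q_x$ reaches $x$ after about
\begin{equation}\label{score}
s_n(x)=\frac{e^{nH(\hat q_x)}}{\sqrt{2\pi nV(\hat q_x)}}
\end{equation}
attempts. We shall sort strings by this score, and so must count the strings whose score is below a threshold.

\subsection{Types in a compact subset of $\Delta^\circ$}

The count is dominated by types in a shell of thickness $O(1/n)$ about a level set of $H$. This is also the spacing of the types, so a Riemann sum is not enough. We use the curvature of the level set, through Weyl's method and a shift argument like that of van der Corput \cite{KN}.

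\begin{lemma}\label{count}
Let $f\in C_c(\Delta^\circ)$, and let $w$ be positive and continuous on $\Delta^\circ$. Uniformly in $h\in\mathbb{R}$,
\begin{equation}\label{countgeneral}
\frac{\sqrt{2\pi n}}{\beta_ne^{nh}}\sum_xf(\hat q_x)\,1\bigl\{e^{nH(\hat q_x)}\le w(\hat q_x)e^{nh}\bigr\}
\longrightarrow\int\frac{fw}{\sqrt V}\,da_h .
\end{equation}
In particular, uniformly in $t=e^{nh}/\sqrt{2\pi n}>0$,
\begin{equation}\label{countscore}
\sum_{x:\,s_n(x)\le t}f(\hat q_x)=\beta_nt\Bigl(\int f\,da_h+o(1)\Bigr).
\end{equation}
\hfill$\Box$
\end{lemma}

\begin{IEEEproof}
Equation (\ref{countscore}) is the case $w=\sqrt V$. By a partition of unity and relabeling, we may assume $f\in C_c(\Omega)$. The right side of (\ref{countgeneral}) is continuous in $h$ and has compact support. It therefore suffices to prove convergence along every sequence $h_n\to h\in[-\infty,\infty]$, the limit being zero when $h$ is infinite.

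(a) \emph{Reduction to a sum over types.} On the support of $f$, Stirling's formula gives the size of the type class of $q$ as
\[
(1+O(1/n))\,e^{nH(q)}(2\pi n)^{-(m-1)/2}(q_1\cdots q_m)^{-1/2}.
\]
Put $u_q=n(H(q)-h_n)$. Apart from the factors $1+O(1/n)$, the left side of (\ref{countgeneral}) is the following sum over types:
\begin{equation}\label{typesum}
n^{-(m-2)}\sum_q\frac{f(q)}{\sqrt{q_1\cdots q_m}}\,e^{u_q}\,1\{u_q\le\log w(q)\}.
\end{equation}
Let $b_0>0$ be the minimum of $b$ on the support of $f$. For fixed $z$, the values $u_q$ at types in this support are at least $b_0$ apart. There are at most $n^{m-2}$ relevant values of $z$. So (\ref{typesum}) stays bounded when $f$ is replaced by $|f|$, and its terms with $u_q<-L$ contribute $O(e^{-L})$, uniformly in $n$. This settles the case of infinite $h$.

For finite $h$, let $\mathcal{Z}$ be the open set on which $\gamma(\cdot,h)$ is defined. Let $q(z)$ be the point with coordinates $(\gamma(z,h),z)$. We claim that, for all $\Phi\in C_c(\Omega\times\mathbb{R})$,
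\begin{equation}\label{vague}
n^{-(m-2)}\sum_q\Phi(q,u_q)\to\int_{\mathcal{Z}}\int_{\mathbb{R}}\Phi(q(z),u)\,du\,\frac{dz}{b(q(z))}.
\end{equation}
Such convergence extends to bounded functions of compact support whose discontinuities form a null set for the limit measure. It thus applies to the part of (\ref{typesum}) with $u_q\ge-L$. Letting $L\to\infty$, and using (\ref{local}) and $\int_{-\infty}^{\log w}e^udu=w$, we obtain (\ref{countgeneral}).

(b) \emph{Summation over $q_1$.} Write the coordinates of a type as $(k/n,j/n)$, with $k\in\mathbb{Z}$ and $j\in\mathbb{Z}^{m-2}$. For large $n$, all nonzero terms of (\ref{vague}) have $j/n$ in a fixed compact subset of $\mathcal{Z}$. Put $\theta_{n,j}=n\gamma(j/n,h_n)$. Since $k/n=\gamma(j/n,h_n+u_q/n)$, these terms also have $k-\theta_{n,j}=O(1)$. In any such range, Taylor's formula gives, uniformly,
\[
u_q=b(q(j/n))\,(k-\theta_{n,j})+o(1).
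\]
The sum over $k$ is therefore $\Psi(j/n,\theta_{n,j})+o(1)$, uniformly in $j$, where
\[
\Psi(z,\theta)=\sum_{k\in\mathbb{Z}}\Phi\bigl(q(z),\,b(q(z))(k-\theta)\bigr).
\]
This function is continuous, has compact support in $z$, and has period $1$ in $\theta$. The right side of (\ref{vague}) equals $\int\!\int_0^1\Psi\,d\theta\,dz$.

Approximate $\Psi$ uniformly by its Fej\'er means in $\theta$. The constant Fourier term yields a Riemann sum with the required limit. It remains to show that, for each integer $\ell\ne0$ and each $\phi\in C_c(\mathcal{Z})$,
\[
T_n(\phi)=n^{-(m-2)}\sum_j\phi(j/n)\,e^{2\pi\mathrm{i}\ell\theta_{n,j}}\to0 .
\]

(c) \emph{Cancellation.} Let $\dot\gamma$ and $\ddot\gamma$ denote derivatives of $\gamma(z,h)$ in the first coordinate of $z$. Increasing the first coordinate of $j$ by one changes $\theta_{n,j}$ by $\dot\gamma(j/n)+o(1)$, and changes $\phi(j/n)$ by $o(1)$. This reindexing leaves the sum unchanged, so
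\[
T_n\bigl(\phi\cdot(1-e^{2\pi\mathrm{i}\ell\dot\gamma})\bigr)\to0 .
\]
Consequently $T_n(\phi)\to0$ whenever the support of $\phi$ avoids the relatively closed set $E=\{z\in\mathcal{Z}:\ell\dot\gamma(z)\in\mathbb{Z}\}$.

Differentiating $H(q(z))=h$ twice gives $b\,\ddot\gamma=-\nabla^2H(v,v)$, where $v=(\dot\gamma,1,0,\dots,0)$. The Hessian of $H$ is negative definite, so $\ddot\gamma>0$. By Fubini's theorem, $E$ has Lebesgue measure zero. Thus $C_c(\mathcal{Z}\setminus E)$ is dense in $L^1(\mathcal{Z})$. Since $\limsup_n|T_n(\phi)|\le\int|\phi|\,dz$ for every $\phi\in C_c(\mathcal{Z})$, the convergence extends to all such $\phi$.
\end{IEEEproof}

\subsection{The remaining types}

The boundary of the simplex needs separate treatment, as it does in universal compression \cite{XB}, \cite{YAV}. Here the zeros of $V$ need it too. Define
\[
d(q)=\max_i\min\bigl\{\sqrt{q_i},\ \sqrt{q_{\max}}-\sqrt{q_i}\bigr\},\qquad
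d_n(q)=\max\{d(q),n^{-1/2}\}.
\]
The function $d$ vanishes exactly at the PMFs that are uniform on their support. For $0<\delta<1/2$, the set
\[
K_\delta=\{q:\ d(q)\ge\delta,\ \min_iq_i\ge\delta^4\}
\]
is a compact subset of $\Delta^\circ$. Outside it we use the score
\[
\tilde s_n(x)=\frac{e^{nH(\hat q_x)}}{\sqrt{n\,d_n(\hat q_x)}} .
\]
In the rest of this section and in Section \ref{sec:proof}, $c$ denotes a positive constant that depends only on $m$ and may change from line to line.

\begin{lemma}\label{boundary}
\begin{enumerate}
\item For all $n$, $x$ and $Q\in\Delta$, $(Q^n(x)\tilde s_n(x))^\rho\le2c^\rho M_n^*(Q)$.
\item For $n\ge\delta^{-4}$ and all $t>0$,
\[
\#\{x:\hat q_x\notin K_\delta,\ \tilde s_n(x)\le t\}\le c\sqrt\delta\,\beta_nt .
\]
\end{enumerate}
\hfill$\Box$
\end{lemma}

\begin{IEEEproof}
1) We may assume $Q^n(x)>0$. Let $D=D(\hat q_x\|Q)$. Since $\sum_i(\sqrt{\hat q_i}-\sqrt{Q_i})^2\le D$, we have $|d(Q)-d(\hat q)|\le2\sqrt D$. Hence $d_n(Q)\le d_n(\hat q)(1+2\sqrt{nD})$, and
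\[
Q^n(x)\tilde s_n(x)\le\frac{e^{-nD}(1+2\sqrt{nD})^{1/2}}{\sqrt{n\,d_n(Q)}}\le\frac{2}{\sqrt{n\,d_n(Q)}} .
\]
For $0\le v\le1$ we have $v^2\log^2v\le\min\{v,1-v\}$. Using this in (\ref{varbound}), with $v=\sqrt{Q_i/Q_{\max}}$, gives $V(Q)\le4m\,d(Q)$. As $n\,d_n(Q)\ge1$, it follows that $1+4\sqrt{nV(Q)}\le c\sqrt{n\,d_n(Q)}$. Now apply part 1) of Proposition \ref{matched}.

2) For $r=2^ln^{-1/2}\le1$, $l=0,1,\dots$, say that a type $q$ has \emph{scale} $r$ if $r\le d_n(q)<2r$. We first show that, for all $h$,
\begin{equation}\label{scale}
\#\{x:\hat q_x\text{ has scale }r,\ H(\hat q_x)\le h\}\le c\,(r\sqrt n)^{m-3}e^{nh}.
\end{equation}

Let $q$ have scale $r$, and put $k_j=nq_j$. Each $\sqrt{q_j}$ is within $2r$ of $0$ or of $\sqrt{q_{\max}}$. If $p\ge1$ coordinates are of the second kind, comparison of Euclidean norms gives $|\sqrt{p\,q_{\max}}-1|\le2r\sqrt m$. So every $\sqrt{q_j}$ is within $cr$ of the finite set $\{0,1,2^{-1/2},\dots,m^{-1/2}\}$. When $\sqrt k$ ranges over an interval of length $L$, the sum of $(1+k)^{-1/2}$ is at most $1+2L$. Summing over the possible values of one coordinate, we get
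\begin{equation}\label{onecoord}
\sum_{k_j}(1+k_j)^{-1/2}\le cr\sqrt n .
\end{equation}

At the cost of a factor $m$, assume that $q_m$ is the largest coordinate. Stirling's formula bounds the size of the type class by
\begin{equation}\label{typebound}
c\,e^{nH(q)}\prod_{j<m}(1+k_j)^{-1/2}.
\end{equation}
If $r=n^{-1/2}$, then (\ref{onecoord}) and (\ref{typebound}) prove (\ref{scale}).

For larger $r$ we have $d(q)\ge r$. At the cost of another factor $m$, assume that $\sqrt{q_1}\ge r$ and $\sqrt{q_m}-\sqrt{q_1}\ge r$. Fix $k_2,\dots,k_{m-1}$. The derivative of $nH$ with respect to $k_1$ is $\log(q_m/q_1)$. There are two ranges of $k_1$.
\begin{itemize}
\item If $q_1\le q_m/4$, the derivative is at least $\log4$, and $(1+k_1)^{-1/2}\le1/(r\sqrt n)$.
\item If $q_1>q_m/4$, the derivative is at least $2(1-\sqrt{q_1/q_m})\ge2r$, and $(1+k_1)^{-1/2}\le c/\sqrt n$.
\end{itemize}
In each range, comparison with a geometric series gives
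\[
\sum_{k_1:\,H(q)\le h}e^{nH(q)}(1+k_1)^{-1/2}\le\frac{c\,e^{nh}}{r\sqrt n}.
\]
Applying (\ref{onecoord}) to the other $m-2$ coordinates proves (\ref{scale}).

Now suppose that $r>\delta$ and $q\notin K_\delta$. Then $r>n^{-1/2}$ and $d(q)>\delta$, so $\sqrt{q_j}<\delta^2$ for some $j$. This $j$ is neither $1$ nor $m$. Its sum in (\ref{onecoord}) is at most $1+2\delta^2\sqrt n\le3\delta^2\sqrt n$. For these types, (\ref{scale}) therefore holds with an extra factor $\delta^2/r$.

Finally, at scale $r$, the condition $\tilde s_n(x)\le t$ implies $e^{nH(\hat q_x)}\le t\sqrt{2nr}$. Since $r^{m-3}\le1$, the count in 2) is at most
\[
c\,n^{(m-2)/2}\,t\Bigl(\sum_{r\le\delta}\sqrt r+\sum_{r>\delta}\frac{\delta^2}{\sqrt r}\Bigr)\le c\sqrt\delta\,\beta_nt,
\]
both sums being geometric.
\end{IEEEproof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The middle inequality of the theorem follows from Theorem \ref{general}. We prove the other two.

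\subsection{A good guessing list}

Let $B=\operatorname{cl}\Theta'$, and fix $\delta$. Take a sequence of cutoffs in $C_c(\Delta^\circ)$, each equal to $1$ near $K_\delta\cap B$, that decreases to the indicator of $K_\delta\cap B$. Their $a_h$-integrals are continuous in $h\in[0,\log m]$ and decrease to limits that are at most $A(B)$. By compactness, one of these cutoffs, say $f$, satisfies $\sup_h\int f\,da_h\le A(B)+\delta$. Let $U\supset K_\delta\cap B$ be an open set on which $f=1$. Define
\[
s(x)=\begin{cases}
s_n(x),&\hat q_x\in K_\delta\cap U,\\
n\,s_n(x),&\hat q_x\in K_\delta\setminus U,\\
\delta^{1/4}\,\tilde s_n(x),&\hat q_x\notin K_\delta .
\end{cases}
\]
Let $G$ proceed in increasing order of $s$, with ties broken arbitrarily.

We count the strings with $s(x)\le t$, uniformly in $t>0$. By (\ref{countscore}), the first case contributes at most $(A(B)+\delta+o(1))\beta_nt$. The second contributes $O(\beta_nt/n)$, by (\ref{countscore}) for a cutoff equal to $1$ on $K_\delta$. By Lemma \ref{boundary}, the third contributes at most $c\delta^{1/4}\beta_nt$. Taking $t=s(x)$, we find that for all large $n$,
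\begin{equation}\label{pointwise}
G(x)\le\bigl(A(B)+c\delta^{1/4}\bigr)\beta_n\,s(x)\qquad\text{for every }x .
\end{equation}

We next claim that
\begin{equation}\label{claim}
\limsup_n\sup_{Q\in B}\frac{\E_Q[(Q^n(X)s(X))^\rho]}{M_n^*(Q)}\le(1+\rho)^{-(m-2)/2}+2(c\delta^{1/4})^\rho .
\end{equation}
Since $B$ is compact, it suffices to let $Q$ vary with $n$ and converge, along a subsequence, to some $Q_0\in B$. Strings with $\hat q\notin K_\delta$ contribute at most $2(c\delta^{1/4})^\rho$ to the ratio, by Lemma \ref{boundary}.

For $\hat q\in K_\delta$ we have $Q^n(x)s(x)=O(\sqrt n)$, while $1/M_n^*(Q)=O(n^{\rho/2})$ by Proposition \ref{matched}. The probability that $\hat q$ lies in a fixed compact set not containing $Q_0$ is exponentially small. Hence $K_\delta\setminus U$ contributes $o(1)$, and so does all of $K_\delta$ if $Q_0\notin K_\delta$.

Suppose then that $Q_0\in K_\delta$. For $\hat q\in K_\delta\cap U$,
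\[
(Q^n(x)s(x))^\rho=e^{-\rho nD(\hat q\|Q)}\,(2\pi nV(\hat q))^{-\rho/2}.
\]
By the multivariate central limit theorem and Taylor's formula, $2nD(\hat q\|Q)$ converges in law to a chi-squared variable with $m-1$ degrees of freedom. Also $V(\hat q)/V(Q)\to1$ in probability, and $V$ is bounded away from zero on $K_\delta$. The expectation over these strings is therefore at most
\[
(1+o(1))\,(1+\rho)^{-(m-1)/2}(2\pi nV(Q))^{-\rho/2}.
\]
Dividing by the bound in part 2) of Proposition \ref{matched} proves (\ref{claim}).

Together, (\ref{ratio}), (\ref{pointwise}) and (\ref{claim}) give
\begin{multline}\label{achieve}
\sup_{P\in\Theta}R(P^n,G)\le\log\beta_n+\log\bigl(A(B)+c\delta^{1/4}\bigr)\\
+\frac1\rho\log\Bigl((1+\rho)^{-(m-2)/2}+2(c\delta^{1/4})^\rho\Bigr)+o(1).
\end{multline}
Letting $\delta\downarrow0$ proves that $\limsup_n(R_n^*-r_n)\le\log A(B)$.

When $\Theta=\Delta$, the second case in the definition of $s$ is absent, and $G$ depends only on $n$ and $\delta$. The proof of (\ref{claim}) is unchanged if $\rho$ varies with $n$ and converges in $(0,\infty)$. So the $o(1)$ in (\ref{achieve}) is uniform for $\rho$ in compact sets. For each integer $k\ge1$ we can thus choose $\delta_k$ and $n_k$, with $n_k$ strictly increasing, such that the worst redundancy is at most $r_n+\log A_m+1/k$ for all $n\ge n_k$ and all $\rho\in[1/k,k]$. Using $\delta_k$ for $n_k\le n<n_{k+1}$ gives lists that do not depend on $\rho$.

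\subsection{Converse}

We apply (\ref{bayes}) and evaluate the mixture by Laplace's method, as Clarke and Barron \cite{CB} do for compression. Our prior is carried by a thin slab next to one level set of $H$.

Let $O=\Delta^\circ\cap\operatorname{int}\Theta'$. There is nothing to prove if $A(O)=0$. Otherwise fix $h_0$ with $a=a_{h_0}(O)>0$, and let $0<\varepsilon<1/4$. Choose a cutoff $f\in C_c(O)$ with $\int f\,da_{h_0}>(1-\varepsilon)a$. Choose a second cutoff $\bar f\in C_c(O)$ that equals $1$ on the support of $f$. By continuity, there is an $\eta>0$ such that
\[
\int f\,da_h\ge(1-\varepsilon)a,\qquad\int\bar f\,da_h\le(1+\varepsilon)a\qquad\text{for }h_0\le h\le h_0+\eta .
\]
For $j=0,1,2$, let $I_j=[h_0+j\varepsilon\eta,\ h_0+(1-j\varepsilon)\eta]$. Define a finite measure on $O$ by
\[
\nu_n(dQ)=\bar f(Q)\,1\{H(Q)\in I_0\}\,(2\pi nV(Q))^{(1+\rho)/2}\,J(dQ).
\]
Give $Q=P'$ the prior proportional to $M_n^*(Q)\,\nu_n(dQ)$. By (\ref{bayes}) and (\ref{ratio}),
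\begin{equation}\label{fraction}
e^{\rho\Lambda_n}\ge\frac{g(F_n)}{\int M_n^*\,d\nu_n},\qquad\text{where}\quad
F_n(x)=\int Q^n(x)^{1+\rho}\,\nu_n(dQ).
\end{equation}
Part 3) of Proposition \ref{matched}, dominated convergence and (\ref{coarea}) bound the denominator:
\begin{equation}\label{denominator}
\int M_n^*\,d\nu_n\le(1+o(1))\,\sqrt{\frac{2\pi n}{1+\rho}}\;(1+\varepsilon)a\eta .
\end{equation}

We turn to the numerator. Let $\mathcal{S}$ be the set of strings whose type lies in the support of $f$ and has entropy in $I_1$. The Hessian of $Q\mapsto D(q\|Q)$ at $Q=q$ is the Fisher matrix, whose determinant is $1/(q_1\cdots q_m)$. For $x\in\mathcal{S}$, restrict the integral defining $F_n(x)$ to $\|Q-\hat q_x\|\le n^{-2/5}$. On this ball, $H(Q)\in I_0$ for large $n$, $\bar f(Q)=1-o(1)$, and the quadratic approximation to $nD(\hat q_x\|Q)$ has error $O(n^{-1/5})$. The Gaussian integral then gives, uniformly on $\mathcal{S}$,
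\begin{equation}\label{laplace}
F_n(x)\ge(1-o(1))\Bigl(\frac{2\pi}{n(1+\rho)}\Bigr)^{(m-1)/2}s_n(x)^{-(1+\rho)} .
\end{equation}

Put $L_n=(1-2\varepsilon)a\beta_n$, and let $t=e^{nh}/\sqrt{2\pi n}$ with $h\in I_2$. For large $n$, uniformly in $h$, at least $L_nt$ strings of $\mathcal{S}$ have $s_n(x)\le t$. To see this, apply (\ref{countscore}) to $f$. Strings with empirical entropy above $I_1$ do not enter that sum. Those with empirical entropy below $I_1$ number at most $(n+1)^me^{n(h-\varepsilon\eta)}=o(\beta_nt)$.

Let $s_{(1)}\le s_{(2)}\le\cdots$ be the scores $s_n$ of the strings in $\mathcal{S}$. Taking $t=k/L_n$ shows that $s_{(k)}\le k/L_n$ for all integers $k$ in an interval $[k_-,k_+]$, where $k_-\to\infty$ and $\log(k_+/k_-)=(1-4\varepsilon)n\eta$. Any list assigns distinct positive integers to the strings in $\mathcal{S}$. By the rearrangement inequality,
\begin{align}
\sum_{x\in\mathcal{S}}\frac{G(x)^\rho}{s_n(x)^{1+\rho}}
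&\ge\sum_k\frac{k^\rho}{s_{(k)}^{1+\rho}}\ge L_n^{1+\rho}\sum_{k_-\le k\le k_+}\frac1k\nonumber\\
&=(1+o(1))\,L_n^{1+\rho}(1-4\varepsilon)n\eta .\label{rearrange}
\end{align}
Substitute (\ref{denominator}), (\ref{laplace}) and (\ref{rearrange}) into (\ref{fraction}). Since $(2\pi/n)^{(m-1)/2}\beta_n\,n=\sqrt{2\pi n}$, the result is
\[
e^{\rho\Lambda_n}\ge(1-o(1))\,\frac{(1-2\varepsilon)^{1+\rho}(1-4\varepsilon)}{1+\varepsilon}\,(1+\rho)^{-(m-2)/2}(a\beta_n)^\rho .
\]
Letting $\varepsilon\downarrow0$ gives $\liminf_n(\Lambda_n-r_n)\ge\log a$. The supremum of $a$ over $h_0$ is $A(\operatorname{int}\Theta')$, and Theorem \ref{main} is proved. \hfill$\blacksquare$

\section{Examples}\label{sec:examples}

We now take up the two alphabet sizes left open in \cite{Sun}. In both cases the family consists of all DMSs.

\subsection{Binary sources}

Sundaresan \cite[Section VII-B]{Sun} showed that $R_n^*\le\log2$ for $m=2$, by alternating between the only two matched orders. This bound is exact for every $n$. Any list places one of the two constant strings second or later, and the source that always emits this string has redundancy at least $\log2$. Each nonempty level set of $H$ in $\Delta^\circ$ has two points, so (\ref{mainformula}) also holds for $m=2$, with $A_2=2$.

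\subsection{Ternary sources}

For $m=3$, the upper bound of \cite{Sun} is $2\log n+O(1)$, and its lower bound is vacuous. Theorem \ref{main} gives
\[
R_n^*=\frac12\log\frac n{2\pi(1+\rho)^{1/\rho}}+\log A_3+o(1),
\]
where $A_3$ is the supremum of the Fisher lengths of the level curves of $H$. The varentropy in (\ref{score}) cannot be dropped. Without it, one obtains the universal list of Arikan and Merhav \cite{AM}, which behaves as follows.

\begin{proposition}
Let $m=3$ and $\rho>0$, and let $G_n$ proceed in increasing order of empirical entropy. There is a fixed source $P$ for which $R(P^n,G_n)-R_n^*\to\infty$. \hfill$\Box$
\end{proposition}

\begin{IEEEproof}
Choose $P$ so that $Q=P'\in\Delta^\circ$ and $H(Q)=\log2$. Let $f\in C_c(\Delta^\circ)$ be a cutoff. Lemma \ref{count}, with $w=1/e$ and $h=H(\hat q_x)$, gives
\[
Q^n(x)G_n(x)\ge\frac{\beta_n\,e^{-nD(\hat q_x\|Q)}}{e\sqrt{2\pi n}}\Bigl(\int\frac f{\sqrt V}\,da_{H(\hat q_x)}-o(1)\Bigr),
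\]
uniformly in $x$. Under $Q^n$, the variable $nD(\hat q\|Q)$ is bounded in probability, and $H(\hat q)\to\log2$ in probability. Also $M_n^*(Q)=O(n^{-\rho/2})$. By (\ref{ratio}) and (\ref{mainformula}),
\[
\liminf_n\bigl(R(P^n,G_n)-R_n^*\bigr)\ge\log\int\frac f{\sqrt V}\,da_{\log2}-c_1,
\]
where $c_1$ does not depend on $f$. It suffices to show that $\int V^{-1/2}da_{\log2}=\infty$.

Let $H_2$ be the binary entropy function. For each small $z=q_2>0$ there is a $p=q_1/(1-z)\in(0,1/2)$ with $H_2(z)+(1-z)H_2(p)=\log2$. Pinsker's inequality gives
\[
2(p-1/2)^2\le\log2-H_2(p)\le H_2(z)/(1-z).
\]
Hence $b(q)=O\bigl(\sqrt{z\log(1/z)}\bigr)$. By (\ref{local}), the integral is at least a positive multiple of $\int_0^{z_0}dz/\bigl(z\sqrt{\log(1/z)}\bigr)$ for some $z_0>0$, and this diverges.
\end{IEEEproof}

\section{Concluding remarks}\label{sec:end}

For $\rho=1$, Theorem \ref{main} has a direct reading. An attacker who does not know the letter probabilities of a memoryless key needs, in the worst case,
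\[
(1+o(1))\,A_m\Bigl(\frac n{4\pi}\Bigr)^{(m-2)/2}
\]
times as many guesses on average as an informed attacker, and she can guarantee this factor. Sources whose tilted PMFs have different entropies use parts of the list that are exponentially far apart. Only sources on a common level set compete for positions, and the largest level set fixes the redundancy.

We have not evaluated $A_m$ in closed form, and our equidistribution argument gives no rate for the $o(1)$ term. Theorem \ref{general} covers sources with memory and with side information, but the analog of (\ref{mainformula}) for them is not addressed here.

\end{document}
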